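\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cover}{\mathbf{cover}}
\DeclareMathOperator{\pack}{\mathbf{pack}}

\title{\bf Packing and Covering Immersion Models\\ with an Optimal Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $H$ be a connected graph. We prove that if the immersions of $H$ have the vertex or the edge Erdős–Pósa property with any gap function, then they have both properties with gap $O(k\log k)$. This order is optimal whenever $H$ contains a cycle. The theorem applies to all connected planar subcubic graphs, and also to graphs such as $\theta_r$ for every $r$, the 4-wheel, and some non-planar graphs.
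\end{abstract}

\noindent{\bf keywords:} Erdős–Pósa property, graph immersions, gap functions

\section{Introduction}

Our graphs are finite and loopless, and parallel edges are allowed. A class $\mathcal C$ has the \emph{vertex/edge Erdős–Pósa property} with \emph{gap} $f$ if, for every $k$, every graph has either more than $k$ vertex/edge-disjoint subgraphs in $\mathcal C$, or a set of at most $f(k)$ vertices/edges meeting all such subgraphs. For cycles the best gap is $\Theta(k\log k)$~\cite{EP}. Robertson and Seymour~\cite{RS5} showed that the graphs with an $H$-minor have the vertex property exactly when $H$ is planar. Their gap was reduced to $k(\log k)^{O(1)}$ by Chekuri and Chuzhoy~\cite{CC}, and then to $O(k\log k)$ by Cames van Batenburg, Huynh, Joret and Raymond~\cite{CHJR}.

We study the class $\mathcal I(H)$ of graphs that contain $H$ as an immersion. Giannopoulou, Kwon, Raymond and Thilikos~\cite{GKRT} proved that $\mathcal I(H)$ has both properties, with a polynomial gap, when $H$ is connected, planar and subcubic. They asked which other graphs have them, starting with $\theta_4$ and the 4-wheel. In 4-edge-connected host graphs the edge property holds for every $H$, by a theorem of Liu~\cite{Liu}; see also Kakimura and Kawarabayashi~\cite{KK} for cliques.

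We obtain the gap $O(k\log k)$ for every connected $H$ that has a gap at all. The statement refers to a condition on $H$ called \emph{tameness}, defined in Section~\ref{sec:def}. Every connected planar subcubic graph satisfies it trivially.

\begin{theorem}\label{main}
For a connected graph $H$ with at least one edge, the following are equivalent.
\begin{enumerate}
\item $\mathcal I(H)$ has the vertex Erdős–Pósa property.
\item $\mathcal I(H)$ has the edge Erdős–Pósa property.
\item $H$ is tame.
\item For some constant $c_H$, the class $\mathcal I(H)$ has both properties with gap $c_Hk\log(k+1)$.
\end{enumerate}
If $H$ contains a cycle, then neither property holds with a gap $o(k\log k)$.
\end{theorem}

The proof starts from a minimum cover $X$ instead of a width parameter. We find linearly many disjoint pieces of $H$ that send flow to $X$ (Section~\ref{sec:link}), and we arrange them in a structure of linear size and bounded degree (Section~\ref{sec:vertex}). The only logarithmic loss comes from finding short cycles in this structure. The edge version is then deduced from the vertex version (Section~\ref{sec:edge}), and Section~\ref{sec:lower} contains the negative results.

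Several ideas have earlier sources. Cutting $H$ into parts and comparing them appears in Thomassen's counterexample~\cite{Tho}, and in the characterization for topological minors announced by Liu, Postle and Wollan (see~\cite{Liu}). Protopapas, Thilikos and Wiederrecht~\cite{PTW} obtain a related characterization for colorful minors. Lemma~\ref{greedy} is a relative of the spider lemmata of~\cite{RS23,MW}, which Liu~\cite{Liu} also applies to immersions. Lemma~\ref{stop} uses deferred acceptance~\cite{GS}, and Lemma~\ref{span} uses the greedy spanner~\cite{ADDJS}.

\section{Definitions and preliminary results}\label{sec:def}

Throughout, $H$ is a connected graph with $h$ vertices and $m\ge1$ edges. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $H$. We write $\delta(D)$ for the set of edges with exactly one end in $D$. A vertex set \emph{guards} $D$ if it contains an end of every edge of $\delta(D)$.

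\paragraph{Immersions.}
An \emph{$H$-immersion model} in $G$ is a pair $(\phi,\psi)$, where $\phi:V(H)\to V(G)$ is injective and $\psi$ maps the edges $uv$ of $H$ to pairwise edge-disjoint $\phi(u)$--$\phi(v)$ paths. The union of these paths is a \emph{copy} of $H$, and we say that $G$ \emph{contains} $H$. This relation is transitive, and edge-disjoint connected subgraphs may be used in place of the paths. The packing and covering numbers for copies are $\pack^{\sf v},\cover^{\sf v}$ in the vertex version and $\pack^{\sf e},\cover^{\sf e}$ in the edge version.

\begin{observation}\label{mass}
Let $X$ be a minimum set of vertices meeting all copies in $G$. Let $W_1,\dots,W_s$ be disjoint vertex sets, each guarded by $Y$, such that no $G[W_i]$ contains $H$. Then $|X\cap\bigcup_iW_i|\le|Y|$.
\end{observation}

Indeed, copies are connected, so $(X\setminus\bigcup_iW_i)\cup Y$ meets all of them.

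\paragraph{Pieces.}
Given $F\subseteq E(H)$, replace every edge $uv\in F$ by two pendant edges, one at $u$ and one at $v$. The new edges are \emph{legs}, their new ends are \emph{tips}, and the components of the resulting graph are the \emph{$F$-pieces}. A piece without its tips is its \emph{core}.

A \emph{model} of a piece in $G$ consists of an immersion model of its core and, for each leg, a possibly trivial path from the image of its end in the core to a vertex called a \emph{port}. All paths must be edge-disjoint, and the ports must be distinct. We identify a model with the connected subgraph that it forms.

\paragraph{Discs and tameness.}
Let $A$ and $B$ be pieces whose tips are linearly ordered. Take a subcubic graph, the \emph{base}, drawn without crossings in a closed disc and meeting the boundary only in vertices of degree one, the \emph{pins}. Take any number of disjoint duplicates of $A$ and of $B$, possibly none, and identify their tips bijectively with the pins. The result is an \emph{$(A,B)$-disc} if, reading clockwise, we meet the duplicates one after another, each with its tips in order, and those of $A$ come before those of $B$.

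We call $H$ \emph{tame} if, for every $F\subseteq E(H)$ and all orders on the tips of the $F$-pieces, there are $F$-pieces $A$ and $B$, possibly equal, such that some $(A,B)$-disc contains $H$.

\begin{observation}\label{subst}
If $P$ is immersed in $A$ with its core mapped into the core and its tips mapped to tips in order, then every $(P,B)$-disc is immersed in an $(A,B)$-disc.
\end{observation}

To see this, replace each duplicate of $P$ by one of $A$, and add a pendant edge to the base at each unused tip.

\begin{lemma}\label{pair}
Let $H$ be tame and $F\ne\emptyset$. There are $F$-pieces $A_F,B_F$ such that some $(A_F,B_F)$-disc contains $H$, however the tips of $A_F$ and of $B_F$ are ordered.
\end{lemma}

\begin{proof}
For some pieces $A,B$ and some orders, there is a model $(\phi,\psi)$ of $H$ in an $(A,B)$-disc. Prescribe new orders for $A$ and $B$. Let $F'$ be the set of edges $e$ for which $\psi(e)$ does not lie in the core of a duplicate.

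An $F'$-piece is either a star with at most three legs, or has its core mapped into the core of one duplicate. In the second case, following $\psi$ takes its legs to distinct tips of that duplicate, and we order them by the new order of those tips. Now apply tameness to $F'$. In the resulting disc, move the stars into the base, and replace the other pieces by $A$ or $B$ using Observation~\ref{subst}.
\end{proof}

\paragraph{Linked pieces.}
A set $Z$ is \emph{free} in a tangle if $|Z|$ is at most the order of the tangle and no separation of order less than $|Z|$ has $Z$ on its small side. The free sets form a matroid~\cite{RS10}. We need two further known results.

\begin{proposition}[Marx, Seymour and Wollan~\cite{MSW}]\label{grid}
For all $s\le g$ there is $t$ such that the following holds. If $Z$ is a free set of size $s$ in a tangle of order at least $t$, then there is a $(g\times g)$-grid minor in which each of the first $s$ branch sets of the first column contains a vertex of $Z$.
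\end{proposition}

\begin{proposition}[Mader~\cite{Mad}]\label{mader}
Let a vertex set $P$ be partitioned into groups. Consider the paths that join different groups and have no inner vertex in $P$. If at most $\nu$ of them are pairwise disjoint, then some set of at most $2\nu$ vertices meets them all.
\end{proposition}

\begin{lemma}\label{local}
Let $H$ be tame, $F\neq\emptyset$, and let $n$ be large enough in terms of $H$. Suppose that $G$ has $2n$ disjoint models, $n$ of $A_F$ and $n$ of $B_F$, with port sets $P_A$ and $P_B$ respectively. Let $G^\circ$ be obtained by deleting their edges and their vertices other than ports. Suppose that, whenever $|Z|\le n$, some component of $G^\circ-Z$ contains all but at most $|Z|$ vertices of $P_A$ and all but at most $|Z|$ vertices of $P_B$. Then $G$ contains $H$.
\end{lemma}

\begin{proof}
A piece has at most $\ell=2m$ legs. Fix a disc as in Lemma~\ref{pair} for each choice of orders, and let $n_0\ge1$ bound the number of duplicates in these discs. Put $N=2n_0\,\ell!$, $q=16N\ell^2$ and $n_1=8q^2N\ell$.

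A separation of $G^\circ$ of order $j<n/3$ has exactly one side with at most $j$ vertices of $P_A$, and this side has at most $j$ vertices of $P_B$. These sides define a tangle in which all small enough subsets of $P_A$, and of $P_B$, are free. Take $n_1$ models of $A_F$ and $(\ell+1)n_1$ models of $B_F$. By matroid exchange, we can keep $n_1$ models of each type whose ports together form a free set. Discard all other models.

Proposition~\ref{grid} attaches these ports to one side of a grid minor that is as large as we wish in terms of $H$. This orders the ports linearly, with the following property.
\begin{itemize}
\item[$(*)$] Consider a subcubic graph of size $O(1)$ drawn in a disc, whose vertices on the boundary have degree one and are labelled by distinct ports in order. It has a subdivision in $G^\circ$ in which these vertices are those ports, and which meets the models nowhere else.
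\end{itemize}
Indeed, a large enough grid contains the drawing as a rooted minor, and a subcubic minor yields a subdivision.

We next bring together the legs of some models. Divide the ports into $q$ intervals of size at most $2\ell n_1/q$. Call a pair of intervals \emph{poor} if fewer than $2N\ell$ models have ports in both. At most $n_1/4$ models have ports in both intervals of a poor pair. The intervals met by any $2N$ models contain at most $n_1/4$ ports. So we can greedily select $N$ models of each type, none meeting both intervals of a poor pair, and no two meeting a common interval.

For each selected model $M$, fix an interval $I_M$ that it meets. For each port of $M$ in another interval $I$, choose a further model, a \emph{relay}, with ports in both $I$ and $I_M$. At most $2N\ell$ models are used altogether, so they can all be distinct. Within $I$, match the ports of $M$ to the ports of their relays by non-crossing arcs, which is possible as the two sets have equal size. Prolong the legs of $M$ along these arcs and through the relays. They now end at distinct ports in $I_M$, and this orders them.

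Among the selected models of each type, $2n_0$ receive the same order. Splitting at a median, we get $n_0$ such models of one type whose intervals $I_M$ all precede those of $n_0$ such models of the other type. Take the disc fixed for these two orders, and join the pins of its base to the prolonged legs by new edges. This drawing avoids the arcs, which lie next to other intervals. Applying $(*)$ to the drawing and the arcs, we find the disc, and hence $H$, immersed in $G$.
\end{proof}

\paragraph{Flows and pockets.}
Let $w:V(G)\to[0,1]$. A \emph{$w$-flow} gives non-negative weights to directed, possibly trivial, paths. The paths containing a vertex must have total weight at most $1$, and those ending at $v$ must have total weight at most $w(v)$. A vertex \emph{sends} the weight of the paths that start at it. A set is \emph{linkable} if there is a flow in which each of its vertices sends $1$.

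A \emph{pocket} is a pair $(U,S)$ of disjoint sets with $N(U)\subseteq S$. Its vertex set is $U\cup S$, its \emph{rim} is $S$, and its \emph{value} is $|S|+w(U)$. By the max-flow min-cut theorem, the largest weight of a flow from a set $B$ equals the least value of a pocket containing $B$. Any flow from $B$ can be augmented to a maximum one without decreasing what any vertex sends. The same holds in digraphs, with $N(U)$ the out-neighbourhood.

\section{From covers to linked pieces}\label{sec:link}

This section proves that a large cover forces linearly many pieces, each of which sends flow to many vertices of the cover.

\begin{theorem}\label{couples}
Let $H$ be tame and $0<\eps_0\le1/2$. There is $\eta\in(0,1)$ such that the following holds for all sufficiently small $\alpha>0$. Let $X$ be a minimum vertex set meeting all copies in $G$, and suppose that $T=\alpha|X|$ is sufficiently large. Then either $\pack^{\sf v}(G)\ge\eta T$, or there are $F\ne\emptyset$ and $\Pi\subseteq V(G)$ with the following properties.
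\begin{enumerate}
\item[(a)] At most $2^mT$ vertices guard $\Pi$.
\item[(b)] There are $\lceil\eta T\rceil$ disjoint connected subgraphs, called \emph{couples}. Each consists of disjoint models of $A_F$ and $B_F$ in $G[\Pi]$ and a path joining them.
\item[(c)] There is an $\alpha\mathbf 1_X$-flow in which every port of these $A_F$-models sends at least $1-\eps_0$, and whose paths meet $\Pi$ only in their first vertex. There is another such flow for the $B_F$-models.
\end{enumerate}
\end{theorem}

We need two lemmata. The first shows that pockets which are linkable one at a time can be made almost linkable simultaneously.

\begin{lemma}\label{greedy}
For all $c\ge1$ and $0<\eps\le1$ there is $\lambda$ such that the following holds for all $G$, $w$ and $t$. Call $R\subseteq V(G)$ \emph{admissible} if $w(V(G)\setminus R)\le\lambda t$ and at most $\lambda t$ vertices guard $R$. Suppose that for every admissible $R$ we are given a pocket $(U,S)$ of $G[R]$, of value at most $c$, with $S$ linkable in $G[R]-U$. Then there are
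\begin{itemize}
\item $t$ pairwise disjoint given pockets $(U_i,S_i)$,
\item a set $Y$ of at most $\lambda t$ vertices that guards each $U_i\cup S_i$ in $G$, and
\item a $w$-flow from $\bigcup_iS_i$ of weight at least $\sum_i|S_i|-\eps t$, whose paths meet the pockets only in their first vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta=\eps/(2c)$ and $\lambda=6c/\beta^2$. We maintain a network consisting of $G[R]$ and some \emph{virtual} vertices. A virtual vertex represents a vertex outside $R$. It has arcs to the neighbours of that vertex in $R$, and no incoming arcs. We also maintain a set $Z\subseteq V(G)\setminus R$, a set $B$ of \emph{sources} that includes all virtual vertices, and weighted paths of $G$ starting in the rims selected so far.

Each path is either \emph{finished} or \emph{waits} at a source. A finished path avoids $R$ and ends at a vertex deleted from the network. A waiting path ends at its source and otherwise avoids $R$. Here an end at a virtual vertex means an end at the vertex it represents. The \emph{load} $f(z)$ is the weight waiting at $z$. The invariants are:
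\begin{enumerate}
\item[(i)] $B$ is linkable in the network;
\item[(ii)] every vertex of $R$ with a neighbour outside $R\cup Z$ belongs to $B$;
\item[(iii)] every vertex of $G$ lies on paths of total weight at most $1$, and the weight finishing at $v$ is at most $w(v)$.
\end{enumerate}
Let $\Phi$ be $|B|$ plus the total weight of the vertices deleted from the network, and let $\Psi=\sum_{z\in B}f(z)^2$. Initially $R=V(G)$ and everything else is empty. We use three operations.

\smallskip\noindent\emph{Advancing.}
Let $g$ be a maximum flow from the current sources, in which $z$ sends $x(z)$. Suppose that the load of $z$ is $x(z)\rho(z)$, where $\rho(z)\le1$. Take a pocket $(U,S)$ of least value that contains the sources. Every vertex of $S$ carries weight $1$ in $g$. Every path of $g$ either stays in $U$, or meets $S$ once and does not return to $U$.

Prolong the paths waiting at $z$ along the paths of $g$ from $z$, with the weights of the latter multiplied by $\rho(z)$, until they reach $S$ or finish in $U$. Delete $U$ and put $B=S$. The remaining parts of the paths of $g$ give (i), and (ii) and (iii) are preserved. Each new load is a convex combination of the numbers $\rho(z)$. Hence
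\[
|S|+w(U)=\sum_zx(z)\qquad\text{and}\qquad\Psi\le\sum_zx(z)\rho(z)^2 .
\]

\noindent\emph{Splitting.}
Suppose that $f(z)>\beta$. Replace $z$ by two virtual sources $z',z''$ that represent the same vertex as $z$, with weights $w(z)$ and $0$. By (i), there is a maximum flow in which $z''$ sends some $\gamma\in[0,1]$ and every other source sends $1$. Divide the load of $z$ in the ratio $1:\gamma$.

If $\gamma=1$, add the represented vertex to $Z$. If $\gamma<1$, then $z''$ lies in the part $U$ of a least pocket. All out-neighbours of $z'$ are therefore in that pocket, and we may assume that $z'\in U$ too. Advance with this pocket; then (ii) holds without enlarging $Z$.

In both cases $\Phi$ grows by $\gamma$, and $\Psi$ drops by at least $f(z)^2\gamma/(1+\gamma)\ge\beta^2\gamma/2$. When $\gamma<1$ the network loses a vertex. So after finitely many splittings all loads are at most $\beta$.

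\smallskip\noindent\emph{Selecting.}
Suppose that all loads are at most $\beta$, and let $(U_i,S_i)$ be the pocket given for $R$. In a flow witnessing (i), the paths that meet this pocket have total weight at most $c$, as each meets $S_i$ or ends in $U_i$. In particular, the pocket contains at most $c$ sources.

Discard the paths waiting in the pocket and delete $U_i$. Make each vertex of $S_i$ a source, with a trivial waiting path of weight $1$. A maximum flow from the sources now has weight at least $|B|-c$, where $B$ is the old set of sources. We may choose it so that each vertex of $S_i$ sends $1$. The old sources outside the pocket then send at least $|B|-2c$ in total. If such a source sends $x(z)$, discard a fraction $1-x(z)$ of its load. Then advance.

The total weight discarded is at most $2c\beta=\eps$, and each of $\Phi,\Psi$ grows by at most $c$.

\smallskip
Select $t$ times, and after each selection split until all loads are at most $\beta$. The numbers $\gamma$ sum to at most $2ct/\beta^2$. Thus $|Z|\le2ct/\beta^2$ and $\Phi\le ct+2ct/\beta^2$ throughout. As $w(V(G)\setminus R)\le\Phi$, invariant (ii) shows that $R$ is admissible at every selection.

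While a vertex of $S_i$ remains in $R$, it is a source with load $1$ and no other path enters it. It therefore leaves $R$ before the next selection. So the pockets are disjoint, and the paths meet them only in their first vertex. At the end, prolong the waiting paths along a flow witnessing (i). For $Y$ take $Z$, all the rims, and the sources that lay in $U_i$ when it was selected. By (ii), $Y$ guards each pocket.
\end{proof}

\begin{lemma}\label{open}
Let $c=h+2m+2$ and $\alpha\le1/c$. Let $G$ contain $H$, let $X\subseteq V(G)$, and let $w\le\alpha\mathbf 1_X$. There is a pocket $(U,S)$ of value at most $c$, with $S$ linkable in $G-U$, such that either
\begin{enumerate}
\item[(1)] $|U\cap X|\ge1/\alpha$; or
\item[(2)] $|U\cap X|<1/\alpha$ and, for some $F$, the graph $G[U\cup S]$ has a model of every $F$-piece with all ports in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some pocket of value at most $c$ satisfies (1), take one of least value. Its rim is linkable, since otherwise we could enlarge $U$ and lower the value. So assume that there is none.

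For $C\subseteq V(G)$, let $\partial C$ be the set of vertices of $C$ with a neighbour outside $C$. Call $C$ \emph{light} if $w(C\setminus\partial C)<1$. By our assumption, $C$ is light whenever $|\partial C|+w(C\setminus\partial C)\le c$. A light set $C$ is \emph{closed} if $|\partial C'|>|\partial C|$ for every light $C'\supsetneq C$. Every light set lies in a closed set whose boundary is no larger.

Let $C$ be closed with $|\partial C|<h+2m$, and let $v\notin C$. Then $C+v$ is light, so it lies in a closed set $C'$ with $|\partial C'|\le|\partial C|+1$. A separator of size at most $|\partial C|$ between $C+v$ and $\partial C'$ would bound a light set containing $C+v$, which is impossible. By Menger's theorem, $G[C']$ has disjoint paths from all vertices of $\partial C+v$ to $\partial C'$, meeting $C+v$ only in their first vertex.

Fix a model $(\phi,\psi)$ of $H$, and start with a closed set $C\supseteq\phi(V(H))$ with $|\partial C|\le h$. Consider an ordinary maximum integral flow in $G[C]$ with unit edge capacities, where $\phi(u)$ supplies up to $\deg_H(u)$ units and each vertex of $\partial C$ absorbs up to one unit. Let $D$ be the set of vertices reachable by augmenting paths. If some $z\in D$ lies in $\partial C$, take a neighbour $v\notin C$ of $z$, augment along a path ending with $zv$, and pass to $C'$ as above. The flow grows, so this happens at most $2m$ times.

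In the end $D\cap\partial C=\emptyset$ and $|\partial C|\le h+2m$. The flow then gives edge-disjoint paths to distinct vertices of $\partial C$: one starting with each edge of $\delta(D)$, and $\deg_H(u)$ starting at each $\phi(u)\notin D$. None uses an edge of $G[D]$.

Let $F$ be the set of edges $e$ with $\psi(e)\not\subseteq G[D]$. If $\phi(u)\in D$, route a leg at $u$ along $\psi(e)$ until it leaves $D$, and then along the corresponding flow path. If $\phi(u)\notin D$, route the legs at $u$ along its own flow paths. This gives (2) for $(C\setminus\partial C,\partial C)$. If $\partial C$ were not linkable, a pocket witnessing this would extend $C$ to a light set with smaller boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{couples}]
Take $c$ as in Lemma~\ref{open}. Put $J=2^m$ and $\eps_1=\eps_0/(J+1)$. Let $\lambda$ be given by Lemma~\ref{greedy} for $\eps=\eps_1/(8J)$, and put
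\[
\lambda_1=(\lambda+2)(1+c/\eps_1),\qquad \kappa=1/(32J^2\lambda_1).
\]
We work in at most $J$ phases. Phase $j$ uses a weight function $w_j\le\alpha\mathbf 1_X$ on $G_j=G-(\Pi_1\cup\dots\cup\Pi_{j-1})$, starting with $w_1=\alpha\mathbf 1_X$. Let $t_j=\lfloor w_j(V(G_j))/(2\lambda)\rfloor$. We shall see that $t_j/T$ is bounded below independently of $\alpha$. So we may assume that $\pack^{\sf v}(G)<t_j/4$.

\smallskip\noindent\emph{Finding pockets.}
Apply Lemma~\ref{greedy} to $G_j$, $w_j$ and $t_j$, and call the resulting guard set $Y_j$. Note that $|Y_j|\le T/2$. To check the hypothesis, let $R$ be admissible. It has at least $\lambda t_j/\alpha$ vertices of $X$. Adding $Y_1,\dots,Y_{j-1}$ to its guard set, we guard it in $G$ by at most $JT$ vertices. For small $\alpha$, Observation~\ref{mass} shows that $G[R]$ contains $H$, so Lemma~\ref{open} supplies a pocket.

By Observation~\ref{mass} again, at most $\alpha JT\le t_j/4$ of the resulting pockets satisfy (1) without containing $H$. Hence at least $t_j/2$ satisfy (2) with $F\ne\emptyset$. The \emph{deficit} of a pocket is $|S|$ minus the weight sent by its rim $S$. At most $t_j/(8J)$ pockets have deficit above $\eps_1$. We can therefore keep at least $t_j/(4J)$ pockets of type (2) with the same set $F_j\ne\emptyset$ and with deficit at most $\eps_1$.

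Let $\Pi_j$ be their union, and let $f_j$ be the part of the flow that starts in them. Discard its trivial paths, which adds at most $\alpha c\le\eps_1$ to each deficit.

\smallskip\noindent\emph{Repairing the earlier flows.}
Let $i<j$. A path of $f_i$ that meets $\Pi_j$ either meets $Y_j$ or ends in $\Pi_j$. A kept pocket has $\alpha\mathbf 1_X$-weight at most $2$, so these paths have total weight at most $(\lambda+2)t_j$. Discard them. If this raises the deficit of a pocket by more than $\eps_1$, stop using that pocket and discard all its paths, leaving $\Pi_i$ unchanged. Altogether $f_i$ loses weight at most $\lambda_1t_j$. Over all phases, the deficits of the pockets still in use stay at most $\eps_0$.

\smallskip\noindent\emph{The next weight function.}
Let $a_i(x)$ be the current weight of the paths of $f_i$ that run from ports of $A_{F_i}$-models to $x$. We maintain that $a_i\ge w_j/\kappa$ for all $i<j$ at the start of phase $j$. After the repairs, call $x$ \emph{good} if $a_i(x)\ge w_j(x)$ for all $i<j$. A vertex that is not good has lost at least $w_j(x)/(2\kappa)$ in some $a_i$. So these vertices have total $w_j$-weight at most $2\kappa J\lambda_1t_j=t_j/(16J)$.

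In $f_j$, the ports of the $A_{F_j}$-models send at least $t_j/(8J)$, and so at least $t_j/(16J)$ to good vertices. The same holds for the $B_{F_j}$-models. Define $w_{j+1}=\kappa a_j$ on the good vertices and $w_{j+1}=0$ elsewhere. Since $a_j\le w_j$, the invariant is preserved. The total weight is at least $\kappa t_j/(16J)$, which gives the promised lower bound on $t_{j+1}/T$.

\smallskip
Stop when $F_i=F_j=:F$ for some $i<j$, and let $\Pi=\Pi_1\cup\dots\cup\Pi_j$. At each good vertex, match the flow arriving from the $B_F$-models of phase $j$ with flow arriving from the $A_F$-models of phase $i$. We obtain walks between their ports, internally disjoint from $\Pi$, with total weight at least $t_j/(16J)$ and with weight at most $2$ on each vertex. By Menger's theorem there are $t_j/(32J)$ disjoint such paths. At least $t_j/(64Jc)$ of them join pairwise distinct pockets, and these give the couples. The set $Y_1\cup\dots\cup Y_j$ gives (a), and $f_i,f_j$ give (c).
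\end{proof}

\section{Erdős–Pósa for immersions of tame graphs}\label{sec:vertex}

We first prove two elementary lemmata.

\begin{lemma}\label{stop}
Let $\mathcal Q$ be a family of disjoint connected vertex sets, and let $\mathcal P$ be a family of disjoint directed paths. Suppose that each path has a \emph{list} of members of $\mathcal Q$ and ends in a member not on its list, and that at most $a$ paths end in each member. Let $D\ge1$ be an integer. We can shrink at most $|\mathcal P|/D$ members to connected subsets, discard at most $a|\mathcal P|/D$ paths, and truncate the other paths, so that
\begin{itemize}
\item the last vertex of each path is its only vertex in a member not on its list, and
\item at most $D$ paths end in each member.
\end{itemize}
\end{lemma}

\begin{proof}
For each $Q\in\mathcal Q$ grow a connected subset $Q'$, starting from $\emptyset$. A path is \emph{stopped} at its first vertex lying in a set $Q'$ with $Q$ not on its list. As long as some $Q'\ne Q$ stops fewer than $D$ paths, add a vertex to it. This stops at most one more path at $Q'$, and no more paths at any other set. In the end, every $Q'\ne Q$ stops exactly $D$ paths. Discard the paths that are not stopped; each of them ends in a member that was shrunk.
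\end{proof}

In a hypergraph, a \emph{connector} for a hyperedge $e$ is a set of other hyperedges in which all vertices of $e$ are connected to each other. Repeated hyperedges are allowed.

\begin{lemma}\label{span}
In a hypergraph with $s$ vertices and hyperedges of size $O(1)$, all but at most $2bs$ hyperedges have $b$ disjoint connectors, each of size $O(\log(s+1))$.
\end{lemma}

\begin{proof}
Build a graph on the same vertices by scanning the hyperedges. Whenever two vertices of a hyperedge are at distance more than $2\log_2s+2$, join them and mark the hyperedge. A graph with $2s$ edges has a subgraph of minimum degree three, and hence a cycle of length at most $2\log_2s+2$. So fewer than $2s$ hyperedges are marked. Every other hyperedge has a connector of size $O(\log(s+1))$ made of marked ones. Remove the marked hyperedges and repeat, $b$ times in all.
\end{proof}

\begin{theorem}\label{vertex}
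If $H$ is tame and $\tau=\cover^{\sf v}(G)\ge1$, then $\pack^{\sf v}(G)=\Omega(\tau/\log(\tau+1))$.
\end{theorem}

\begin{proof}
Let $n$ be a power of two that is large enough for Lemma~\ref{local}. Any $n$ couples have at most $d=4mn$ ports. Apply Theorem~\ref{couples} with $\eps_0=1/(6d)$.

Call a quantity \emph{large} if it is at least $\eta'T$, for a constant $\eta'>0$ that depends on $H$ but not on $\alpha$. Only finitely many such constants occur below, and we fix $\alpha$ after all of them. A large quantity is then $\Omega(\tau)$. We may assume that $\tau$ exceeds any given constant, and that $G$ has no large packing for the constants that occur. So we have $F$, $\Pi$ and the couples. We speak of $A$-ports and $B$-ports according to the type of their model.

\medskip\noindent\emph{Claim 1.} Let $P$ be a large set of $A$-ports, or of $B$-ports, partitioned into groups of size at most a constant $g$ independent of $\alpha$. There are disjoint paths, internally disjoint from $\Pi$, each joining two different groups, whose ends cover all but $3\eps_0|P|$ vertices of $P$.

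\smallskip\noindent\emph{Proof of claim.}
Let $G_0=G-(\Pi\setminus P)$. If the claim fails, Proposition~\ref{mader} gives a set $Z$ with $|Z|\le(1-3\eps_0)|P|$ such that no component of $G_0-Z$ meets two groups. By (c), the ports in $P$ send at least $2\eps_0|P|$ along paths of $G_0-Z$. Hence at least $\eps_0|P|/g$ groups each send at least $\eps_0$ in this way.

For each such group, take the union of the components of $G_0-Z$ that meet it. These sets are disjoint, and each has at least $\eps_0/\alpha$ vertices of $X$. They are all guarded in $G$ by $Z\cup P$ together with the set in (a), which makes $O(T)$ vertices. By Observation~\ref{mass}, all but $O(\alpha T)$ of them contain $H$. For small $\alpha$ this is a large packing.\hfill$\lrcorner$

\medskip\noindent\emph{Claim 2.} Given a large family of disjoint connected sets, each containing a couple, there is a large family of disjoint connected sets, each containing two of the given ones.

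\smallskip\noindent\emph{Proof of claim.}
Let there be $s$ sets. Choose an $A$-port in each, and apply Claim~1 with singleton groups. We get between $3s/8$ and $s/2$ paths. Orient them arbitrarily, let the list of a path consist of the set where it starts, and apply Lemma~\ref{stop} with $a=1$ and $D=20$. At most $s/40$ sets are shrunk, and at most $s/40$ paths are discarded.

Drop the paths that start in a shrunk set. Then drop each path that is the only one ending in its shrunk set. At least $3s/10$ paths remain. Each joins two intact sets, or ends in the same shrunk set as another remaining path. Every set meets at most $21$ paths, so a greedy choice proves the claim.\hfill$\lrcorner$

\medskip
Iterating Claim~2 gives a large family of disjoint connected sets with $n$ couples each. We call them \emph{units}. Iterating further, we obtain a large number $s=O(T)$ of disjoint connected sets with $q$ units each, where the constant $q$ is chosen below. We call them \emph{clusters}. The cluster containing a unit is its \emph{home}.

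\medskip\noindent\emph{Claim 3.} There is $\theta>0$, depending only on $H$, such that we can modify the clusters, keeping them disjoint and connected, colour them with $0,\dots,n+1$, and retain at least $\theta qs$ units so that the following hold.
\begin{itemize}
\item Every retained unit lies in its home, which has colour $0$.
\item For each $i\ge1$, every port of a retained unit has an \emph{$i$-tentacle}: a path, internally disjoint from $\Pi$, to a cluster of colour $i$. This cluster is an \emph{$i$-hub} of the unit. The $i$-tentacles of all $A$-ports are pairwise disjoint, and so are those of all $B$-ports.
\item The tentacles of a unit lie in the union of its home and its hubs. Every cluster is the home or a hub of $O(1)$ retained units.
\end{itemize}

\noindent\emph{Proof of claim.}
We use $2(n+1)$ rounds. Round $2i-1$ builds the $i$-tentacles of the $A$-ports, and round $2i$ those of the $B$-ports. The \emph{list} of a unit consists of its home and its hubs so far. We maintain that the clusters on the list cover the tentacles of the unit, and that no hub of a retained unit is the home of a retained unit.

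In a round, apply Claim~1 to the relevant ports of the retained units, grouped by home. At least half of the units have all these ports covered. Each unit is joined by the paths to at most $d$ others. So we can retain a fraction $1/(2d+2)$ of the units, all fully covered and no two joined. Keep their paths, oriented away from them, and give each path the list of its unit. By the invariant, the path ends in a cluster that is not on its list.

Apply Lemma~\ref{stop} with $a=qd$. Drop each unit that loses a path or has a shrunk cluster on its list. Every cluster is on a bounded number of lists. So at most half of the units are dropped, provided $D$ is large in terms of $q$ and the values of $D$ in earlier rounds. The truncated paths of the other units are the new tentacles, and the clusters where they end are the new hubs. Add every tentacle vertex outside the clusters to the last cluster that its tentacle visited before it.

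To restore the invariant, mark each cluster independently with probability $1/2$. Retain a unit only if its home is marked and its new hubs are not. Some outcome retains a fraction at least $2^{-d-1}$.

After the last round, colour the clusters uniformly at random. The home of a unit differs from its hubs, and its hubs from different rounds are distinct. So all of them receive the required colours with probability at least $(n+2)^{-1-(n+1)d}$. None of the fractions retained depends on $q$.\hfill$\lrcorner$

\medskip
Choose $q$ with $\theta q>4(n+1)(3n+1)$. We extract copies one at a time, each inside a union of $O(\log\tau)$ unused clusters. Call a unit \emph{available} if its home and hubs are unused. Each extraction makes $O(\log\tau)$ units unavailable. It therefore suffices to find such a copy whenever at least half of the units are available.

For each $i\ge1$, form a hypergraph on the clusters in which every available unit contributes the set of its $i$-hubs. By Lemma~\ref{span} and the choice of $q$, some unit $u$ has $3n+1$ disjoint connectors of size $O(\log\tau)$ in each of these $n+1$ hypergraphs. Let $G'$ be induced by the homes and hubs of $u$ and of the units in these connectors. We verify the hypothesis of Lemma~\ref{local} for the $2n$ models in $u$.

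Let $|Z|\le n$. For some colour $i\ge1$, the set $Z$ misses every cluster of colour $i$. A vertex lies in at most one unit and at most two $i$-tentacles. So, for one of the connectors of colour $i$, the set $Z$ misses all its units and their $i$-tentacles. These units, their $i$-tentacles and their $i$-hubs connect the $i$-hubs of $u$ to each other. They also avoid the models of $u$, which lie in $\Pi$, in $u$, and in a cluster of colour $0$.

Hence all $i$-hubs of $u$ lie in one component of $(G')^\circ-Z$. The $i$-tentacles of $u$ put all but $|Z|$ of its $A$-ports, and all but $|Z|$ of its $B$-ports, in that component. By Lemma~\ref{local}, $G'$ contains $H$.
\end{proof}

\section{The edge case}\label{sec:edge}

The results of this section do not require $H$ to be tame.

\begin{theorem}\label{edge}
If $\tau=\cover^{\sf v}(G)$ and $p=\pack^{\sf e}(G)$, then $\cover^{\sf e}(G)=O(\tau+p\log(\tau+1))$.
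\end{theorem}

\begin{lemma}\label{router}
If $\pack^{\sf e}(G)<k$ and $r\in V(G)$, then we can delete $O(k)$ edges so that the component of $r$ does not contain $H$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{greedy} to the line graph of $G$, with $c=2m$, $\eps=1/2$ and $t=2k$. Let $w=1$ on the edges at $r$, and $w=0$ elsewhere. Suppose that deleting $2\lambda t$ edges never suffices.

Let $R\subseteq E(G)$ be admissible. Delete its guard set and the edges at $r$ outside $R$. The component of $r$ now has all its edges in $R$, and it has a model $(\phi,\psi)$ of $H$. In the graph $(V(G),R)$, take a maximum integral flow with unit edge capacities and sink $r$, where each $\phi(u)\ne r$ supplies up to $\deg_H(u)$ units. Let $D\not\ni r$ be the source side of a minimum cut. We obtain at most $2m$ edge-disjoint paths to $r$ that use no edge inside $D$: one starting with each edge of $\delta(D)\cap R$, and $\deg_H(u)$ starting at each $\phi(u)\notin D\cup\{r\}$.

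Let $S$ be the set of their first edges, and let $U$ be the set of edges of $R$ inside $D$. Then $(U,S)$ is a pocket as required by Lemma~\ref{greedy}. The lemma gives $2k$ disjoint pockets and a flow. By integrality, for at least $k$ of the pockets, all edges of the rim are joined to $r$ by connected subgraphs that are pairwise edge-disjoint and use no other edges of the pockets.

Each of these $k$ pockets yields a copy with the branch vertices of its model $(\phi,\psi)$. Keep $\psi(e)$ if it lies inside $D$. Otherwise join both ends of $\psi(e)$ to $r$. From an end in $D$, follow $\psi(e)$ to the rim and continue in the corresponding subgraph. From an end outside $D\cup\{r\}$, use one of its own rim edges and the corresponding subgraph. The $k$ copies are edge-disjoint, a contradiction.
\end{proof}

Given a set of terminals, the \emph{element connectivity} of two terminals is the largest number of paths between them that share no edge and no non-terminal. Chekuri and Korula~\cite{CK} proved that any edge between two non-terminals can be either deleted or contracted so that the element connectivity of every pair of terminals is preserved.

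\begin{lemma}\label{steiner}
Let $X\subseteq V(G)$, and let $N$ be the largest number of edge-disjoint connected subgraphs that each have at least $h$ vertices of $X$. We can delete $O(N)$ edges so that every component has fewer than $h$ vertices of $X$.
\end{lemma}

\begin{proof}
Form a graph with terminals $X$ and non-terminals $E(G)$. Join each edge of $G$ to its ends in $X$, and join two edges if they share an end outside $X$. Element connectivity in this graph equals edge-connectivity $\lambda_G$ in $G$. Apply the theorem of Chekuri and Korula repeatedly. We get a hypergraph on $X$ whose hyperedges come from edge-disjoint connected subgraphs of $G$. Moreover, every set that separates $x$ from $y$ is crossed by at least $\lambda_G(x,y)$ hyperedges.

A tree with $j\ge h$ terminals has at least $j/(3h)$ edge-disjoint subtrees with at least $h$ terminals each: repeatedly cut off, at a lowest possible vertex, a subtree with between $h$ and $2h$ terminals. So the hyperedges of size at least $h$ have total size at most $3hN$. Remove them. Then, as long as possible, remove a minimal connected family of hyperedges that covers at least $h$ vertices. This happens at most $N$ times, and each family has total size at most $h^2$.

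The remaining hypergraph has components $C$ with $|C|<h$. If $d(C)$ is the number of original hyperedges crossing $C$, then $\sum_Cd(C)=O(N)$.

Take a rooted Gomory--Hu tree~\cite{GH} for $X$ in $G$. This is a tree on $X$ in which each edge $xy$ comes with a cut of $G$, of size $\lambda_G(x,y)$, that splits $X$ as $xy$ does. Delete these cuts for all tree edges whose ends lie in different components $C$. If $x$ is the child and $x\in C$, then the cut has size at most $d(C)$. So at most $h\sum_Cd(C)$ edges are deleted, and vertices of different components $C$ become separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
We may assume that $\tau\ge1$. Let $X$ be a set of $\tau$ vertices meeting all copies. Take $N$ subgraphs as in Lemma~\ref{steiner}, and choose $h$ vertices of $X$ in each, to form a hypergraph.

While more than $2m\tau$ hyperedges remain, Lemma~\ref{span} gives one with $m$ disjoint connectors. These are $m$ edge-disjoint connected subgraphs through the same $h$ vertices, so their union contains $H$. Remove their $O(\log(\tau+1))$ hyperedges and repeat. This shows that $N=O(\tau+p\log(\tau+1))$.

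Delete the edges given by Lemma~\ref{steiner}. Let $G_i$ be a remaining component with $p_i=\pack^{\sf e}(G_i)\ge1$. Apply Lemma~\ref{router} to each of the fewer than $h$ vertices of $X$ in $G_i$. This deletes $O(p_i)$ edges and destroys every copy in $G_i$, since every copy meets $X$. Finally, $\sum_ip_i\le p$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The following construction adapts the superimposed drawings of~\cite{RS5}.

\begin{lemma}\label{wild}
If $H$ is not tame, then there are graphs $G_n$ with $\cover^{\sf v}(G_n)\ge n/2$ and $\pack^{\sf e}(G_n)=O(1)$.
\end{lemma}

\begin{proof}
Let $F$ and the ordered pieces $P_1,\dots,P_p$ witness that $H$ is not tame. Then $F\ne\emptyset$. Take an oriented surface $\Sigma$ with one boundary circle, containing disjoint segments $I_1,\dots,I_p$. Attach $n$ duplicates of $P_i$, called \emph{gadgets}, side by side in the interior of $I_i$, each with its tips in order.

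Fix the genus $g$ of $\Sigma$, independently of $n$, so that the tips of the $j$-th gadgets can be joined by disjoint arcs as prescribed by $F$. Draw these $n$ systems of arcs in general position. Replace each crossing by two adjacent vertices of degree three, so that both arcs use the new edge. The resulting graph $G_n$ has a subcubic base in $\Sigma$. It contains $n$ subdivisions of $H$, and each vertex is in at most two of them. Hence $\cover^{\sf v}(G_n)\ge n/2$.

Consider a family of edge-disjoint copies in $G_n$. If two of them share a vertex of the base outside the gadgets, then it is a leaf of one of them. By subdividing edges and shortening the copies at such leaves, we may assume that this does not happen. A copy that meets no gadget is non-planar, since otherwise it would be the base of a disc. By additivity of genus there are at most $g$ such copies, and we discard them.

Contract each gadget to a vertex, and do the same with each component of a copy minus the gadgets. Delete the unused part of the base, and add a vertex adjacent to all gadgets. This graph has genus at most $g$ and radius at most two, so its treewidth is bounded~\cite{Epp}. Each copy is connected in it, and each vertex is in $O(1)$ copies. The intersection graph of the copies therefore has bounded treewidth. Passing to a constant fraction of the family, we may assume that no gadget meets two copies.

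For each copy $M$, take its drawing in $\Sigma$ together with the boundary intervals spanned by the gadgets it meets. Let $R_M$ be a thin closed neighbourhood of this connected set. The sets $R_M$ are disjoint. No $R_M$ lies in a disc that meets $\bigcup_iI_i$ in at most two intervals, since $M$ would then be a subgraph of some $(P_i,P_{i'})$-disc.

Choose a segment $I_i$ met by $R_M$, and let $a_M$ be the arc of the frontier of $R_M$ that starts at the first point of $R_M\cap I_i$. This arc cannot bound a disc together with a part of $I_i$, because such a disc would contain $R_M$.

Cap $\Sigma$ with a disc and contract each $I_i$ to a point. The arcs $a_M$ and the $p$ remaining boundary arcs form an embedded graph on $p$ vertices. By Euler's formula,
\[
\sum_f\bigl(|f|/2-\chi(f)\bigr)=p+2g-2,
\]
where $f$ ranges over the faces and $|f|$ is the length of $f$. The cap contributes at least $-1/2$. If the family is non-empty, no other face is a disc of length one. Discs of length two contribute $0$, and every remaining face contributes at least $|f|/6$. The face containing the interior of $R_M$ is incident with $a_M$ and is not a disc of length two. So there are at most $6(p+2g)$ copies.
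\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\pack^{\sf v}\le\pack^{\sf e}$ and $\cover^{\sf v}\le\cover^{\sf e}$. So by Lemma~\ref{wild}, each of (1) and (2) implies (3). If $H$ is tame, Theorem~\ref{vertex} gives the vertex bound in (4), and Theorem~\ref{edge} then gives the edge bound. Clearly (4) implies (1) and (2).

For the last statement we use the usual high-girth argument~\cite{EP}. Choose $d$ so that average degree $d/2$ forces a subdivision of $H$. Take $d$-regular graphs with $n$ vertices and girth $\Omega(\log n)$. Deleting $n/8$ vertices or edges leaves average degree at least $d/2$, so both covering numbers are $\Omega(n)$. If $H$ has a cycle, then so does every copy, and both packing numbers are $O(n/\log n)$.
\end{proof}

\section{Discussion}

Theorem~\ref{main} applies to the two test cases proposed in~\cite{GKRT}. Let $K_{3,3}^+$ be $K_{3,3}$ with one edge doubled.

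\begin{observation}
The graphs $\theta_r$ for all $r\ge1$, the 4-wheel and $K_{3,3}^+$ are tame. Hence their immersions have both Erdős–Pósa properties with gap $O(k\log k)$.
\end{observation}

\begin{proof}
For $\theta_r$, cutting all edges gives two stars, which we join by nested arcs. Any other choice of $F$ gives one piece with equally many legs at its two vertices. In every order these legs have a non-crossing matching.

Each of the other two graphs is immersed in a plane graph of maximum degree four whose vertices of degree four lie on the outer face. For $K_{3,3}^+$, use a drawing of $K_{3,3}$ with one crossing, turn the crossing into a vertex, and double the edge that forms a triangular face with it. After subdividing its edges, such a plane graph is a disc whose pieces are stars with four legs.

Now fix $F$ and a vertex $v$ of degree four. If $v$ has four edge-disjoint paths to the tips of its piece, Observation~\ref{subst} applies. Otherwise a minimum cut around $v$ in the piece has at most three edges, and these extend to edge-disjoint paths to tips. In both graphs, the only non-empty edge cuts of size at most three surround a vertex of degree three. So the part behind the cut is either $H$ with at most one edge cut, or $H$ minus a vertex of degree three. One arc or one star in the base then restores $H$, whatever the order of the tips.
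\end{proof}

In particular, non-planar graphs can have the vertex property, contrary to an unproved remark in the discussion of the arXiv version of~\cite{GKRT}.

Three questions remain. First, our lower bound needs a cycle, and we do not know whether every tame tree has a linear gap. Second, Theorem~\ref{main} is optimal in $k$, but our proof gives no polynomial bound on $c_H$, whereas the gap of~\cite{GKRT} is polynomial in the size of $H$ as well. Third, we have used throughout that $H$ is connected, and it would be interesting to remove this assumption.

\end{document}
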